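\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Multilevel correction of tau-leaping and the query complexity of uniform discrete diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform discrete diffusion model generates a word of length $d$ over $q$ symbols by simulating a continuous time Markov chain whose intensities come from a neural network. Published guarantees that cover every target distribution need order $d$ evaluations of the network, while the known lower bound has order $\sqrt d$. Assuming only that the network has polynomially small error, we show that $d^{1/2+o(1)}$ evaluations suffice on average to sample, in total variation, from any target smoothed at noise level $\delta$, provided $q/\delta=d^{o(1)}$. This exponent is optimal. For the unsmoothed target, $q^{1/4}d^{3/4}$ evaluations suffice up to logarithms. We also prove that $\min\{\sqrt{qd},d\}$ evaluations are necessary up to logarithms, so a polynomial improvement on $d$ is possible exactly when $q$ is polynomially smaller than $d$. The method splits the generator into tau-leaping generators with intensities frozen at several scales, and switches among them so that their biases cancel.
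\end{abstract}

\section{Introduction}

This paper studies how many evaluations of its intensities are needed to sample from the Markov chain behind a uniform discrete diffusion model. We start from the approach of Anderson and Koyama \cite{AK} to population processes. They compare the true generator with one whose intensities are frozen, keep the size of the system explicit in the comparison, and sum the local errors. Here the same comparison is used to cancel the bias of freezing.

Let $\mu$ be any probability distribution on $[q]^d$, where $[q]=\{1,\dots,q\}$. Let $X(0)\sim\mu$, and let each coordinate of $X$ be replaced by a uniform symbol at rate one, independently of the others. A single coordinate has transition matrix
\[
K_t(a,c)=e^{-t}1_{\{a=c\}}+(1-e^{-t})/q .
\]
Write $p_t$ for the law of $X(t)$. The \emph{denoiser} $m_i(t,x)$ is the conditional law of $X_i(0)$ given that $X_{i'}(t)=x_{i'}$ for all $i'\ne i$. It does not depend on $x_i$. Put $u_i=m_i(t,x)K_t$, and let $x^{i\to a}$ be $x$ with its $i$th symbol set to $a$. Then
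\begin{equation}\label{eq:ratio}
\frac{p_t(x^{i\to a})}{p_t(x)}=\frac{u_i(a)}{u_i(x_i)},
\end{equation}
and the time reversal of $X$ has generator
\begin{equation}\label{eq:reverse}
(\mathcal A_tF)(x)=\sum_{i=1}^d\sum_{a\in[q]}\frac{u_i(a)}{q\,u_i(x_i)}\,\bigl(F(x^{i\to a})-F(x)\bigr).
\end{equation}

A \emph{query} at $(t,x)$ returns probability vectors $\widehat m_1(t,x),\dots,\widehat m_d(t,x)$, where $\widehat m$ is a fixed function called the oracle. The oracle is \emph{$\eta$-accurate} if
\[
\E\sum_{i=1}^d\bigl\|\widehat m_i(t,X(t))-m_i(t,X(t))\bigr\|\le\eta\qquad\text{for all }t>0,
\]
where $\|\cdot\|$ is the $\ell^1$ norm. Our task is to sample from $p_\delta$ to within $\eps$ in total variation, using few queries. A sample from $p_\delta$ can be coupled to one from $\mu$ so that on average at most a fraction $\delta$ of the symbols differ. In particular, $p_{\eps/d}$ is within $\eps$ of $\mu$.

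\subsection{Scalings and query cost}

The chain \eqref{eq:reverse} jumps at mean rate $d(1-1/q)$, and any one jump may change every intensity. Following a path therefore takes order $d$ queries per unit time. The law of the chain moves much more slowly. Indeed,
\begin{equation}\label{eq:f}
f(x):=-\partial_t\log p_t(x)=\sum_{i=1}^d\Bigl(1-\frac1{q\,u_i(x_i)}\Bigr)
\end{equation}
is a conditional expectation of a sum of $d$ centered terms that are independent given $X(0)$. Thus $f$ has order $\sqrt d$, whatever $\mu$ may be.

We shall write $f$ as a sum of terms, each produced by a chain that can be run with few or no queries. The cost will be governed by the sizes of those terms, and only one slow chain will be paid for jump by jump. No smoothness or structure is required of $\mu$. For the upper bounds we need only the following.

\medskip
\noindent\textbf{Running Assumption:} We have $d,q\ge2$, $0<\delta\le1$ and $0<\eps\le1/2$. With $N=dq/(\delta\eps)$, the oracle is $N^{-3A}$-accurate, where $A$ is a sufficiently large absolute constant.

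\subsection{Notation and terminology}

Put $\ell=\log N$. At time $t$ we write $\tau=1-e^{-t}$ and $\kappa=q/\tau$. Every entry of $vK_t$ is then at least $1/\kappa$, for every probability vector $v$. Vectors on $[q]$ are rows, and $e^+,e^-\ge0$ are the positive and negative parts of $e$. For a rate matrix $R$, let $|R|$ be its largest exit rate, so that $\|eR\|\le2|R|\,\|e\|$.

If $Q$ is a positive probability vector on a finite set and $\cG$ is a generator on that set, we call $(Q\cG)/Q$ the \emph{effect} of $\cG$ on $Q$. It is the relative rate at which $\cG$ changes $Q$. The letter $C$ denotes absolute constants, and $a\lesssim b$ means $a\le Cb$. These constants do not depend on $A$ until $A$ is fixed in Corollary \ref{cor:master}.

\subsection{Summary of main results}

The upper bounds below are on the expected number of queries. They hold for every $\mu$, and the remaining computation is polynomial in $N$ in a real arithmetic model.

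\begin{enumerate}[1.]
\item In Theorem \ref{thm:multi} we show that, for every integer $k\ge1$, the distribution $p_\delta$ can be sampled with
\[
O\bigl(\ell^4\,(6q/\delta)^k\,d^{\frac12+\frac1{2k}}\bigr)
\]
queries. A suitable $k$ makes this $d^{1/2+o(1)}$ when $q/\delta=d^{o(1)}$ and $\eps\ge d^{-O(1)}$.

\item In Theorem \ref{thm:one} we obtain the bound $O(\ell^3\min\{q,d\}^{1/4}d^{3/4})$. It depends on $\delta$ only through $\ell$, and so it applies to $\mu$ itself.

\item In Theorem \ref{thm:lower} we show that every algorithm using an $\eta$-accurate oracle needs
\[
\Omega\bigl(\min\{\sqrt{qd},d\}/\log^2(d/\eta)\bigr)
\]
queries in the worst case, for every $\delta\in[0,1]$.
\end{enumerate}

For a smoothed target, then, the optimal exponent is $1/2$ precisely when $q=d^{o(1)}$. With or without smoothing, an exponent below one is possible precisely when $q\le d^{1-\Omega(1)}$. For the unsmoothed target and fixed $q$ we do not determine the exponent, but confine it to $[1/2,3/4]$.

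\subsection{Context}

Anderson and Koyama \cite{AK} analyzed the Euler, midpoint and weak trapezoidal methods for population processes. The last of these, from \cite{AM,HLM}, removes the leading bias of a frozen intensity by means of a second stage built from the difference of two intensities. Ren et al.\ \cite{Ren} brought it to discrete diffusion. Our method also corrects each frozen generator by a difference of intensities, but it repeats the correction over many scales and then removes what remains.

For arbitrary targets, Chen and Ying \cite{CY} obtained a nearly linear number of queries on the hypercube by uniformization. Dmitriev, Huang and Wei \cite{DHW1} proved a nearly linear bound for tau-leaping, and showed that this method generally requires linear dependence on $d$. In \cite{DHW2} they asked whether the dependence is intrinsic to uniform diffusion, and gave a sampler whose cost adapts to the target. The closest work is by Chen and Wang \cite{CW}. They showed that random empirical measures can be sampled with $\widetilde O(\sqrt d)$ queries at constant accuracy, and proved a matching lower bound. We know of no published bound below order $d$ that holds for every target. For masked and Gaussian diffusion, Anari et al.\ \cite{Auto} achieve $\widetilde O(\sqrt d)$ parallel rounds, which does not reduce the total number of queries to that order.

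Several of our tools have precedents. Telescoping over scales is the principle of multilevel Monte Carlo \cite{Giles,AH}. Switching between motions that individually fail to preserve a law is familiar from event-chain and zig-zag samplers \cite{MKK,BFR}. Thinning is due to Lewis and Shedler \cite{LS}, and entropy bounds like Lemma \ref{lem:variation} appear in \cite{AGR,DHW1}. The lower bound adapts the random code argument that Xun and Price \cite{XP} gave for Gaussian diffusion; see also \cite{CW}. Our addition there is to confine the code to two symbols, which gives the factor $\sqrt q$.

\subsection{Paper outline}

Section \ref{sec:models} relates our oracle to the scores used in practice and is not needed for the proofs. Section \ref{sec:methods} defines the method. Section \ref{sec:global} reduces its analysis to a single step, which is treated in Section \ref{sec:local}. The upper bounds are proved in Section \ref{sec:bounds}. Section \ref{sec:examples} gives the examples that establish the lower bound.

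\section{Motivating Systems: Discrete Diffusion Models}\label{sec:models}

Discrete diffusion models \cite{Campbell,Lou} generate text and other symbolic data. Here $d$ is the length of the sequence and $q$ is the size of the vocabulary. One pass through the network estimates all of the ratios $s$ in \eqref{eq:ratio}, which are called scores. The error of an estimate $\widehat s$ is usually measured by the score entropy, the expected sum over $i$ and $a$ of $\widehat s-s-s\log(\widehat s/s)$.

Each such term is at least $(\sqrt{\widehat s}-\sqrt s)^2$, and $s\in[1/\kappa,\kappa]$. Given $\widehat s$, clip it to this interval, normalize it to estimate $u_i$, apply $K_t^{-1}$, and project onto the simplex. These operations have Lipschitz constants polynomial in $\kappa$ and $e^t$. Our method queries only times $\delta\le t\lesssim A\ell$, where both are polynomial in $N$. A sufficiently small inverse polynomial score entropy therefore gives the accuracy we need at those times.

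\section{Numerical methods}\label{sec:methods}

\subsection{Exact simulation and Euler's method}

Exact simulation of \eqref{eq:reverse} makes a query for each jump. Euler's method, or tau-leaping, evaluates $u_i$ at one state and keeps it fixed for a while. Its jumps then need no queries, but it is biased because the frozen intensities become stale. We use frozen intensities of several ages together.

\subsection{The multilevel method}

The method runs backward along the grid $\delta,\delta+h,\dots,T$. Here
\[
h=N^{-3A},\qquad \lambda=3A\ell,
\]
and $T$ is the first grid point that is at least $\lambda$. Most steps will do nothing and make no query.

Fix a grid time $t>\delta$. The step from $t$ to $t-h$ uses $J\ge0$ \emph{lags} $2\ge\Gamma_1>\dots>\Gamma_J>0$, all multiples of $h$, which may depend on $t$. Put $\gamma_0=1$ and $\gamma_j=1-e^{-\Gamma_j}$. We always require
\begin{equation}\label{eq:admissible}
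\gamma_J\ge N^{-2},\qquad (3\kappa)^J\le N^3 .
\end{equation}
The definitions below are written with the true denoiser. The algorithm uses the same formulas with $\widehat m$ in place of $m$.

\subsubsection{Masks and frozen intensities}

Enlarge the state to $\omega=(x,r,w)$, with $r\in\{0,\dots,J\}^d$ and $w\in[q]^d$. Let $Q$ be the law under which $x\sim p_t$, the word $w$ is uniform, $P(r_i\ge j)=\gamma_j$, and $x,w,r_1,\dots,r_d$ are independent. The \emph{masks} $B_j=\{i:r_i\ge j\}$ are nested, and $B_0$ contains every coordinate.

For $j\ge1$, let $z_j$ equal $w$ on $B_j$ and $x$ elsewhere. Under $Q$,
\begin{equation}\label{eq:pair}
(x,z_j)\text{ has the law of }(X(t),X(t+\Gamma_j)).
\end{equation}
Changing $x$ inside $B_j$ leaves $z_1,\dots,z_j$ unchanged. Define the frozen approximations to $u_i$ by
\[
v_{0,i}=(1/q,\dots,1/q),\qquad v_{j,i}=m_i(t+\Gamma_j,z_j)K_t\quad(1\le j\le J).
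\]

For a positive probability vector $v$ and a vector $e$ whose entries sum to zero, let $R[v,e]$ be the rate matrix with off-diagonal entries
\[
R[v,e](a,c)=\frac{e^-(a)\,e^+(c)}{v(a)\,\|e^+\|},
\]
with $R[v,0]=0$. It satisfies $vR[v,e]=e$, and its exit rate from $a$ is $e^-(a)/v(a)$. Suppressing the index $i$, set $G_0=0$ and
\[
e_j=v_j-v_0-v_jG_{j-1},\qquad R_j=R[v_j,e_j],\qquad G_j=G_{j-1}+R_j,\qquad \sigma_j=u-v_0-uG_j .
\]
The reversed chain changes the conditional law $u$ at rate $u-v_0$. Thus $\sigma_j$ is the part of that change which the first $j$ frozen matrices fail to produce. Since $v_jG_j=v_j-v_0$,
\begin{equation}\label{eq:residual}
\sigma_j=(u-v_j)(I-G_j),\qquad e_j=(v_j-v_{j-1})(I-G_{j-1}).
\end{equation}

Finally, put $\phi_{j,i}=\sigma_{j,i}(x_i)/u_i(x_i)$ and
\[
S_j=\frac1{\gamma_j}\sum_{i\in B_j}\phi_{j,i}\quad(0\le j\le J),\qquad
S_j'=\frac1{\gamma_{j+1}}\sum_{i\in B_{j+1}}\phi_{j,i}\quad(0\le j<J).
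\]
By \eqref{eq:f}, $S_0=f$. All of these quantities are determined by $J+1$ queries.

\subsubsection{The generators}

We define $2J+1$ generators on the enlarged state space, with $t$ held fixed. To each generator $\cG$ we attach a function $g_{\cG}$, which Lemma \ref{lem:effects} identifies as its effect on $Q$.

\begin{itemize}
\item \emph{Leaps.} For $1\le j\le J$, the generator $\cB_j$ moves each $x_i$ with $i\in B_j$ according to $R_{j,i}/\gamma_j$. Put $g_{\cB_j}=S'_{j-1}-S_j$.

\item \emph{Mask moves.} For $0\le j<J$, the generator $\cC_j$ changes only $r$. If $r_i>j$, it sets $r_i=j$ at rate $\phi_{j,i}^+(\gamma_{j+1}^{-1}-\gamma_j^{-1})$. If $r_i=j$, then at rate $\phi_{j,i}^-/\gamma_j$ it redraws $r_i$ from its law conditioned on exceeding $j$. Put $g_{\cC_j}=S_j-S_j'$.

\item \emph{Residual moves.} The generator $\cD$ moves each $x_i$ with $i\in B_J$ according to $R[u_i,\sigma_{J,i}]/\gamma_J$. Put $g_{\cD}=S_J$.
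\end{itemize}
The functions telescope:
\begin{equation}\label{eq:telescope}
\sum_{\cG}g_{\cG}=f .
\end{equation}

Both $\cB_j$ and $\cC_j$ leave $z_1,\dots,z_j$ unchanged, and $\cC_j$ also leaves $x$ unchanged. Neither needs new queries in order to run, and $g_{\cC_j}$ can be updated without queries. Evaluating $g_{\cB_j}$ does need a query, so we shall use thinning, with the bounds
\begin{equation}\label{eq:caps}
\Lambda_0=\frac{\sqrt{\lambda d}}{\tau},\qquad
\Lambda_j=\frac1{\gamma_j}\Bigl(3\Bigl(\lambda\kappa\sum_{i\in B_j}|R_{j,i}|^2\Bigr)^{1/2}+2\lambda\kappa\max_{i\in B_j}|R_{j,i}|\Bigr).
\end{equation}
An empty maximum is zero. Note that $\Lambda_j$ is constant while $\cB_j$ runs.

\subsubsection{The algorithm}

\begin{algorithm}[One step, from $t$ to $t-h$]\label{alg:step}
Given $x$, draw fresh $r$ and $w$.
\begin{enumerate}[$(i)$]
\item With probability $1-h\Lambda_0$, end the step. Otherwise query to evaluate $f$. Go to $(ii)$ with probability $\min\{f^-/\Lambda_0,1\}$, and otherwise end the step.
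\item (\emph{Switch.}) Query at $x,z_1,\dots,z_J$. End the step, or select a generator $\cG$, with probabilities proportional to $f^+$ and $g_{\cG}^-$ respectively. If all these weights vanish, end the step.
\item Run $\cG$ on an auxiliary clock until a \emph{return} occurs, and go to $(ii)$. For $\cC_j$ and $\cD$, returns have intensity $g_{\cG}^+$, and each jump of $\cD$ is followed by a query. For $\cB_j$, propose returns at rate $\Lambda_j$. At each proposal make a query, and accept with probability $\min\{g_{\cB_j}^+/\Lambda_j,1\}$.
\end{enumerate}
The output of the step is the final value of $x$.
\end{algorithm}

An \emph{event} is a jump, a switch, or a query made in $(i)$ or at a proposal.

\begin{algorithm}[Multilevel method]\label{alg:full}
Draw $x$ uniformly from $[q]^d$, and apply Algorithm \ref{alg:step} at $t=T,T-h,\dots,\delta+h$. Output $x$. Abort with an arbitrary output if the number of events would exceed $N^A$, or if all intensities vanish during $(iii)$.
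\end{algorithm}

We compare Algorithm \ref{alg:step} with an \emph{ideal step}. This uses the true denoiser, enters $(ii)$ with probability $hf^-$, and has return intensity $g_{\cG}^+$ for every $\cG$. For the purpose of counting, it retains the rejected proposals as events that change nothing. These have probability $h(\Lambda_0-f^-)^+$ in $(i)$ and intensity $(\Lambda_j-g_{\cB_j}^+)^+$ in $(iii)$.

\section{Global Error from Local Error}\label{sec:global}

The following is a coupling form of the passage from local to global error in \cite[Theorem 4.1]{AK}. Each local error is measured under the exact law $p_t$, where the oracle is accurate. Sums over $t$ range over the grid times in $(\delta,T]$.

\begin{thm}\label{thm:LG}
Suppose that the actual and ideal steps at time $t$, started from a common $x\sim p_t$, can be coupled to have the same events except with probability $\alpha_t$. Suppose that the ideal step has output within $\beta_t$ of $p_{t-h}$ in total variation, and that it has on average $n_t$ events and $c_t$ queries. Put
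\[
\mathcal E=de^{-T}+\sum_t(\alpha_t+\beta_t).
\]
Then the output of Algorithm \ref{alg:full} is within $\mathcal E+N^{-A}\sum_tn_t$ of $p_\delta$. Its expected number of queries is at most $\sum_tc_t+N^{A+2}\mathcal E$.
\end{thm}

\begin{proof}
Construct a comparison process that starts with law $p_T$ and takes ideal steps. After each step, alter its state by a maximal coupling so that it has law $p_{t-h}$ exactly.

The distance from $p_T$ to the uniform law is at most $de^{-T}$. Couple the initial states accordingly, and use the given couplings for as long as the processes agree. The comparison process has law $p_t$ at time $t$, so the first disagreement occurs in that step with probability at most $\alpha_t+\beta_t$. Apart from the limit on events, the processes therefore agree throughout with probability at least $1-\mathcal E$.

By Markov's inequality, the comparison process exceeds that limit with probability at most $N^{-A}\sum_tn_t$. This proves the first claim. For the second, the algorithm never makes more than $N^{A+2}$ queries, since an event costs at most $J+1\le N^2$ of them.
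\end{proof}

\section{Local errors}\label{sec:local}

Throughout this section $t$ is fixed, and expectations are under $Q$ unless we say otherwise. With the true denoiser, the objects $u_i$, $v_{j,i}$, $R_{j,i}$ and $\sigma_{j,i}$ do not depend on $(x_i,r_i,w_i)$. We use this repeatedly.

\subsection{Analytical tools}

\begin{lemma}\label{lem:effects}
With the true denoiser, each of the generators $\cG$ has effect $g_{\cG}$ on $Q$.
\end{lemma}

\begin{proof}
Suppose that $x_i$ moves according to a rate matrix $R$ that does not depend on $x_i$. By \eqref{eq:ratio}, the effect of this motion is $(u_iR)(x_i)/u_i(x_i)$. The claim for $\cB_j$ follows from $uR_j=\sigma_{j-1}-\sigma_j$. The claim for $\cD$ follows from $uR[u,\sigma_J]=\sigma_J$.

For $\cC_j$, consider one coordinate and write $\phi=\phi_{j,i}$, which its moves leave unchanged. The events $r_i=j$ and $r_i>j$ have probabilities $\gamma_j-\gamma_{j+1}$ and $\gamma_{j+1}$. The net flow from the second to the first is $\phi(\gamma_j-\gamma_{j+1})/\gamma_j$. It is shared among the values $r_i>j$ in proportion to their probabilities. The effect is therefore $\phi/\gamma_j$ when $r_i=j$, and $\phi(\gamma_j^{-1}-\gamma_{j+1}^{-1})$ when $r_i>j$. Summing over $i\in B_j$ gives $S_j-S_j'$.
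\end{proof}

The next lemma shows that switching adds the effects together. It also bounds the work, and does so without any mixing estimate. By \eqref{eq:telescope} we may define
\[
W=f^++\sum_{\cG}g_{\cG}^-=f^-+\sum_{\cG}g_{\cG}^+ .
\]

\begin{lemma}\label{lem:switch}
Start the ideal step from $x\sim p_t$. For every $\omega$ and $\cG$, the expected auxiliary time spent at $\omega$ while running $\cG$ is at most $hQ(\omega)$. The expected number of switches at $\omega$ is at most $hQ(\omega)W(\omega)$. The step ends almost surely, and its final state has law $Q(1+hf)$.
\end{lemma}

\begin{proof}
Consider the embedded discrete time chain. It has a node $(\omega,*)$ for a switch at $\omega$, and a node $(\omega,\cG)$ for running $\cG$ at $\omega$. Let $P$ be its substochastic transition matrix, in which the missing mass corresponds to ending the step. Its initial measure is $\nu(\omega,*)=hQ(\omega)f^-(\omega)$.

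Let $a_{\cG}(\omega)$ be the total jump rate of $\cG$, and put
\[
\pi(\cdot,*)=hQW,\qquad \pi(\cdot,\cG)=hQ(a_{\cG}+g_{\cG}^+).
\]
At nodes with $\pi=0$, take the row of $P$ to be zero. We claim that $\pi=\nu+\pi P$. At a switch, the right side is $hQ(f^-+\sum_{\cG}g_{\cG}^+)=hQW$. At $(\omega,\cG)$, jumps from other states contribute $hQ(a_{\cG}+g_{\cG})$ by Lemma \ref{lem:effects}, and the switch contributes $hQg_{\cG}^-$. Their sum is $hQ(a_{\cG}+g_{\cG}^+)$, as claimed.

Iterating gives $\sum_{n\ge0}\nu P^n\le\pi$. So $\pi$ bounds the expected number of visits to each node, and nodes with $\pi=0$ are never reached. A visit to $(\omega,\cG)$ has mean duration $1/(a_{\cG}+g_{\cG}^+)$. This proves both bounds, and shows that the step ends almost surely.

The mass that ends at a switch at $\omega$ is at most $hQW\cdot f^+/W=hQf^+$. Its total is $h\E f^-$, which equals $h\E f^+$ because $\E f=0$. Hence the inequality is an equality at every $\omega$. The final law is $Q-hQf^-+hQf^+$.
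\end{proof}

\begin{lemma}\label{lem:poly}
For any values of the denoiser,
\begin{equation}\label{eq:growth}
1+2|G_j|\le(3\kappa)^j,\qquad
\|\sigma_j\|\le(3\kappa)^j\|u-v_j\|,\qquad
|R_j|\le(3\kappa)^j\|v_j-v_{j-1}\| .
\end{equation}
The jump intensities, $f$, the $g_{\cG}$ and the $\Lambda_j$ are all bounded by $\lambda N^C$. Replacing $m$ by $\widehat m$ changes each of them by at most $\lambda N^CD(\omega)$, where $D(\omega)$ is the sum of $\|\widehat m_i-m_i\|$ over all $i$ and the $J+1$ query points.
\end{lemma}

\begin{proof}
By \eqref{eq:residual},
\[
|R_j|\le\tfrac\kappa2\|e_j\|\le\tfrac\kappa2(1+2|G_{j-1}|)\,\|v_j-v_{j-1}\|.
\]
Hence $1+2|G_j|\le(1+2\kappa)(1+2|G_{j-1}|)$, and \eqref{eq:growth} follows. The bounds by $\lambda N^C$ now follow from \eqref{eq:admissible}.

Measure matrices by the sum of the absolute values of their entries. If $v,\widehat v\ge1/\kappa$ entrywise, the definition of $R[v,e]$ and the identity $\|e^+\|=\|e^-\|$ give
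\[
\|R[v,e]-R[\widehat v,\widehat e]\|\lesssim\kappa\|e-\widehat e\|+\kappa^2\|e\|\,\|v-\widehat v\| .
\]
Thus $\|G_j-\widehat G_j\|\le C\kappa\|G_{j-1}-\widehat G_{j-1}\|+N^CD$. Since $(C\kappa)^J$ is polynomial in $N$ by \eqref{eq:admissible}, we get $\|G_j-\widehat G_j\|\le N^CD$ for every $j$. The remaining quantities are obtained through sums, norms, positive parts, one more use of $R[\cdot,\cdot]$, and divisions by numbers that are at least $1/\kappa$ or $\gamma_J$.
\end{proof}

\subsection{The thinning bounds}

During a leap, the true intensities may change sharply without the algorithm noticing. The effect of the leap nevertheless stays below a bound that is known when the leap begins.

\begin{lemma}\label{lem:tail}
We have $\E(f^--\Lambda_0)^++\sum_{j=1}^J\E(g_{\cB_j}-\Lambda_j)^+\le N^Ce^{-\lambda}$.
\end{lemma}

\begin{proof}
Adjoin $y=X(0)$ to the state, so that given $y$ the $x_i$ are independent with laws $u_i^y=K_t(y_i,\cdot)$. Bayes' rule gives
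\[
\E\Bigl[\frac{u_i^y(a)}{u_i^y(x_i)}\Bigm|\omega\Bigr]=\frac{p_t(x^{i\to a})}{p_t(x)}=\frac{u_i(a)}{u_i(x_i)} .
\]
Consequently $g_{\cB_j}=\E[Z\mid\omega]$, where
\[
Z=\frac1{\gamma_j}\sum_{i\in B_j}Z_i,\qquad Z_i=\frac{(u_i^yR_{j,i})(x_i)}{u_i^y(x_i)} .
\]
Condition on $y$, $r$, $w$, and the coordinates of $x$ outside $B_j$. This fixes $\Lambda_j$ and the matrices $R_{j,i}$. The $Z_i$ are then independent and centered. Since $u_i^y\ge1/\kappa$ and $\|u_i^yR_{j,i}\|\le2|R_{j,i}|$, we have $|Z_i|\le2\kappa|R_{j,i}|$, and the conditional variance of $Z_i$ is at most $4\kappa|R_{j,i}|^2$.

Bernstein's inequality gives $P(Z>\Lambda_j)\le e^{-\lambda}$. Also $|Z|\le N^C$. By Jensen's inequality,
\[
\E(g_{\cB_j}-\Lambda_j)^+\le\E(Z-\Lambda_j)^+\le N^Ce^{-\lambda}.
\]

Similarly, $-f$ is the conditional expectation of $\sum_i\bigl(1/(qu_i^y(x_i))-1\bigr)$. Given $y$, these terms are independent and centered, and lie in an interval of length $1/\tau$. Hoeffding's inequality completes the proof.
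\end{proof}

\subsection{Error and cost of one step}

Define
\begin{equation}\label{eq:chi}
\chi(t)=1+\Lambda_0+\sum_{j=1}^J\E\Lambda_j
+\sum_{j=0}^{J-1}\Bigl(\frac\kappa{\gamma_{j+1}}\sum_i\E\|\sigma_{j,i}\|^2\Bigr)^{1/2}
+\sum_i\E\|\sigma_{J,i}\| .
\end{equation}

\begin{thm}\label{thm:local}
If $A$ is large enough, then Theorem \ref{thm:LG} applies with
\[
\alpha_t\le h\lambda N^{C-3A},\qquad \beta_t\le d^2h^2,\qquad n_t\le h\lambda N^C,\qquad c_t\lesssim h(J+1)\chi(t).
\]
\end{thm}

\begin{proof}
For large $A$ we have $h\max\{\Lambda_0,f^-\}\le1$, so both steps are well defined. By Lemma \ref{lem:switch} and \eqref{eq:f}, the ideal output has law $p_t-h\partial_tp_t$. The generator of $X$ has norm at most $2d$ on $\ell^1$, so $\|\partial_t^2p_t\|\le4d^2$. Taylor's theorem gives the bound on $\beta_t$. The bound on $n_t$ follows from Lemmas \ref{lem:switch} and \ref{lem:poly}.

Next, couple the two steps maximally in $(i)$ and at each switch, and match their intensities as far as possible in $(iii)$. By Lemma \ref{lem:poly}, we have the following while they agree.
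\begin{itemize}
\item In $(i)$ they separate with probability at most $h\bigl(\lambda N^CD+(f^--\Lambda_0)^+\bigr)$.
\item In $(iii)$ they separate at intensity at most $\lambda N^CD$, plus $(g_{\cB_j}-\Lambda_j)^+$ if the generator is $\cB_j$.
\item At a switch they separate with probability at most $\lambda N^CD/W$. Indeed, normalizing two nonnegative vectors $b,\widehat b$ gives laws within $\|b-\widehat b\|/\|b\|$ in total variation.
\end{itemize}
Integrate these bounds against the times and switch counts in Lemma \ref{lem:switch}. Together with Lemma \ref{lem:tail}, this gives $\alpha_t\le h\lambda N^C(\E D+e^{-\lambda})$. By \eqref{eq:pair} and the Running Assumption, $\E D\le(J+1)N^{-3A}$. Since $e^{-\lambda}=N^{-3A}$, the bound on $\alpha_t$ follows.

It remains to count queries. By Lemmas \ref{lem:switch} and \ref{lem:tail}, step $(i)$, the proposals, and the switches that follow them contribute at most $Ch(1+\Lambda_0+\sum_j\E\Lambda_j)$ events.

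The mean jump rate of $\cD$ is $\frac12\sum_i\E\|\sigma_{J,i}\|$. Its mean return rate is at most $\E|S_J|\le\sum_i\E\|\sigma_{J,i}\|$. Both facts use $P(i\in B_J)=\gamma_J$, and that $x_i$ has conditional law $u_i$.

For $\cC_j$, condition on $x,w,B_1,\dots,B_j$. Each $i\in B_j$ then belongs to $B_{j+1}$ independently with probability $\gamma_{j+1}/\gamma_j$. So $S_j'$ has mean $S_j$ and variance at most $\sum_{i\in B_j}\phi_{j,i}^2/(\gamma_j\gamma_{j+1})$. Hence
\[
\E g_{\cC_j}^2\le\frac1{\gamma_{j+1}}\sum_i\E\sum_a\frac{\sigma_{j,i}(a)^2}{u_i(a)}\le\frac\kappa{\gamma_{j+1}}\sum_i\E\|\sigma_{j,i}\|^2 .
\]
The square root of this bounds the mean return rate of $\cC_j$. We have now counted every event that needs queries, and each needs at most $J+1$.
\end{proof}

\begin{cor}\label{cor:master}
For a sufficiently large absolute constant $A$, the output of Algorithm \ref{alg:full} is within $\eps$ of $p_\delta$ in total variation. Its expected number of queries is at most $C\sum_th(J+1)\chi(t)$.
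\end{cor}

\begin{proof}
We have $\lambda\le T\le\lambda+1$ and $N\ge8$. For large $A$, Theorem \ref{thm:local} gives $\mathcal E\le N^{-2A}$ and $\sum_tn_t\le N^{A/2}$. Now apply Theorem \ref{thm:LG}, using $\eps\ge1/N$.
\end{proof}

From now on $A$ is fixed, so that $\lambda,T\lesssim\ell$.

\section{Global Bounds and Their Range}\label{sec:bounds}

\subsection{Bounds on the change in the denoiser}

The remaining ingredient is that a frozen denoiser is accurate on average over time.

\begin{lemma}\label{lem:variation}
Let $\mathcal I$ be a set of consecutive grid times, and write $|\mathcal I|$ for $h$ times their number. Let $\Gamma$ be a positive multiple of $h$. For a fixed coordinate $i$, put $u=m_i(t,X(t))K_t$ and $v=m_i(t+\Gamma,X(t+\Gamma))K_t$. Then
\begin{align}
\sum_{t\in\mathcal I}h\,\E\|u-v\|^2&\le2\Gamma\log q,\label{eq:var1}\\
\sum_{t\in\mathcal I}h\,\E\,\frac1q\sum_a\Bigl|\frac{u(a)}{v(a)}-1\Bigr|&\lesssim(|\mathcal I|\,\Gamma\ell)^{1/2}.\label{eq:var2}
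\end{align}
\end{lemma}

\begin{proof}
Write $m_t=m_i(t,X(t))$. By the Markov property, $m_{t+\Gamma}$ is the conditional expectation of $m_t$ given the coordinates of $X(t+\Gamma)$ other than $i$. Let $H(t)\in[0,\log q]$ be the mean entropy of $m_t$. Pinsker's inequality gives
\[
\E\|u-v\|^2\le\E\|m_t-m_{t+\Gamma}\|^2\le2\,\E\,\mathrm{KL}(m_t\,\|\,m_{t+\Gamma})=2\bigl(H(t+\Gamma)-H(t)\bigr).
\]
The sum over $t$ telescopes, which proves \eqref{eq:var1}.

For \eqref{eq:var2}, put $\Phi(t)=-q^{-1}\sum_a\E\log(m_tK_t)(a)$, so that $0\le\Phi(t)\le\ell$ for $t\ge\delta$. Each ratio $\rho_a=u(a)/v(a)$ has mean one, and Pinsker's inequality gives $(\E|\rho_a-1|)^2\le-2\E\log\rho_a$. Moreover, $m_{t+\Gamma}K_{t+\Gamma}=vK_\Gamma\ge e^{-\Gamma}v$. Therefore
\[
-\frac1q\sum_a\E\log\rho_a\le\Phi(t)-\Phi(t+\Gamma)+\Gamma .
\]
Multiplying by $h$ and summing gives at most $\Gamma(\ell+|\mathcal I|)\lesssim\Gamma\ell$. The Cauchy--Schwarz inequality finishes the proof.
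\end{proof}

\subsection{Global bounds}

Since $1/\tau\le1+1/t$, we always have
\begin{equation}\label{eq:launch}
\sum_th(1+\Lambda_0)\lesssim\ell^{3/2}\sqrt d .
\end{equation}
When $J=0$, the rest of $\chi(t)$ is at most $2d$. Taking $J=0$ at all times therefore costs $O(\ell^{3/2}d)$ queries.

\begin{thm}[Global bound for a smoothed target]\label{thm:multi}
For every $\mu$ and every integer $k\ge1$, the lags can be chosen so that Algorithm \ref{alg:full} samples from $p_\delta$ to within $\eps$ in total variation, with an expected number of queries at most
\[
C\ell^4(6q/\delta)^k\,d^{\frac12+\frac1{2k}} .
\]
In particular, $C\ell^4(q/\delta)\sqrt d\,\exp\bigl(\sqrt{2\log d\,\log(6q/\delta)}\bigr)$ queries suffice.
\end{thm}

\begin{proof}
If $(6q/\delta)^k>d$, take $J=0$. Otherwise $k\le\ell$. Take $J=k-1$, and let $\Gamma_j$ be $d^{-j/k}$ rounded up to a multiple of $h$. Since $3\kappa\le6q/\delta$, condition \eqref{eq:admissible} holds. Both $\Gamma_j$ and $\gamma_j$ are within constant factors of $d^{-j/k}$.

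Put $V_j(t)=\sum_i\E\|u_i-v_{j,i}\|^2$. By \eqref{eq:pair} and \eqref{eq:var1} for $j\ge1$, and by $V_0\le4d$,
\[
\sum_thV_j(t)\lesssim\ell d\gamma_j,\qquad\text{and hence}\qquad\sum_th\sqrt{V_j(t)}\lesssim\ell\sqrt{d\gamma_j}.
\]
In \eqref{eq:caps}, bound the maximum by the root of the sum of squares. Using \eqref{eq:growth} and the independence of $R_{j,i}$ from $r_i$, we get
\[
\E\Lambda_j\le5\lambda\kappa\Bigl(\frac1{\gamma_j}\sum_i\E|R_{j,i}|^2\Bigr)^{1/2}
\lesssim\lambda(3\kappa)^{j+1}\Bigl(\frac{V_{j-1}+V_j}{\gamma_j}\Bigr)^{1/2}.
\]
Also by \eqref{eq:growth}, the $j$th mask term of \eqref{eq:chi} is at most $(3\kappa)^{j+1}(V_j/\gamma_{j+1})^{1/2}$. The last term is at most $(3\kappa)^J(dV_J)^{1/2}$.

Each of the ratios $\gamma_{j-1}/\gamma_j$, and also $d\gamma_J$, is at most $Cd^{1/k}$. So each of these $2J+1$ terms contributes at most $C\ell^2(6q/\delta)^kd^{1/2+1/(2k)}$ to $\sum_th\chi(t)$. Corollary \ref{cor:master} and \eqref{eq:launch} give the first bound. For the second, take $k=\bigl\lceil(\log d/(2\log(6q/\delta)))^{1/2}\bigr\rceil$.
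\end{proof}

\begin{thm}[Global bound at every noise level]\label{thm:one}
For every $\mu$, the lags can be chosen so that Algorithm \ref{alg:full} samples from $p_\delta$ to within $\eps$ in total variation, with an expected number of queries at most
\[
C\ell^3\min\{q,d\}^{1/4}d^{3/4}.
\]
With $\delta=\eps/d$, its output is within $2\eps$ of $\mu$.
\end{thm}

\begin{proof}
If $q\ge d$, take $J=0$. Suppose that $q<d$, and put $t_*=(q/d)^{1/4}$, so that $dt_*=q^{1/4}d^{3/4}$. For $t<t_*$ take $J=0$. Apart from \eqref{eq:launch}, these times cost $O(dt_*)$ queries.

Split the remaining grid times into $O(\ell)$ sets $\mathcal I$ of the form $[s,2s)\cap(\delta,T]$, where $s=2^nt_*$. On one such set, put $\theta=\min\{s,1\}$. Take $J=1$, and let $\Gamma_1$ be $t_*^2/\theta$ rounded up to a multiple of $h$. Then \eqref{eq:admissible} holds, $\tau\ge\theta/2$, and $|\mathcal I|\lesssim\theta\ell$. Both $\theta\gamma_1$ and $\theta\Gamma_1$ are within constant factors of $\sqrt{q/d}$.

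As $e_1=v_1-v_0$, the exit rate of $R_1$ from $a$ is at most $1/(qv_1(a))\le1/\tau$. Hence \eqref{eq:caps} gives
\[
\sum_{t\in\mathcal I}h\,\E\Lambda_1\lesssim\theta\ell^2\Bigl(\sqrt{\frac{qd}{\theta^3\gamma_1}}+\frac q{\theta^2\gamma_1}\Bigr)
\lesssim\ell^2\bigl(q^{1/4}d^{3/4}+\sqrt{qd}\bigr).
\]
The mask term of \eqref{eq:chi} is at most $(4\kappa d/\gamma_1)^{1/2}$, and its sum obeys the same bound. Finally, \eqref{eq:residual} gives
\[
\|\sigma_1\|\le\|u-v_1\|+\frac2q\sum_a\Bigl|\frac{u(a)}{v_1(a)}-1\Bigr| .
\]
By Lemma \ref{lem:variation}, the last term of \eqref{eq:chi} contributes at most $Cd(|\mathcal I|\Gamma_1\ell)^{1/2}\lesssim\ell\,dt_*$. Sum over the sets $\mathcal I$ and apply Corollary \ref{cor:master}.
\end{proof}

\subsection{Limitations}

Each frozen generator adds some noise, which the next level must undo. This is the source of the factor $(3\kappa)^j$ in \eqref{eq:growth}. It is the reason that Theorem \ref{thm:multi} gives the exponent $1/2$ only when $q/\delta=d^{o(1)}$. We do not know whether $\sqrt{qd}\,d^{o(1)}$ queries suffice for all $q$ and $\delta$. We also require a more accurate oracle than the linear bounds cited above, and we have not tried to optimize $A$.

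\section{Examples: A Lower Bound}\label{sec:examples}

We now consider targets that use only two of the $q$ symbols. Most corrupted coordinates are then recognizable at sight, and only about $d/q$ of them go unnoticed. As a result, a query is informative about a random code only if the logarithm of the size of the code lies in a window of width about $\sqrt{d/q}$. The Running Assumption is not imposed in the next theorem.

\begin{thm}\label{thm:lower}
There are absolute constants $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, $q\ge2$, $\delta\in[0,1]$ and $\eta\in(0,1]$. Suppose that, for every $\mu$ and every $\eta$-accurate oracle, an algorithm samples from $p_\delta$ to within $1/2$ in total variation and makes at most $n_*$ queries on average. Then
\[
n_*\ge c\,\frac{\min\{\sqrt{qd},d\}}{\log^2(d/\eta)} .
\]
\end{thm}

\begin{proof}
In this proof, put $\lambda=4\log(d/\eta)$ and $b=4\lambda\sqrt{\lambda d/q}+6\lambda^2$. Choose $s$ uniformly from $\{1,\dots,\lfloor d/64\rfloor\}$ and set $M=2^s$. Let $y^1,\dots,y^M$ be independent samples from the uniform law $\nu$ on $\{1,2\}^d$, and let $\mu$ be their empirical measure. The denoiser of $\nu$ is always uniform on $\{1,2\}$. We call this the \emph{null answer}.

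\emph{Likelihood ratios.} Fix $t>0$. Let $n(x)$ count the coordinates of $x$ that lie in $\{1,2\}$, and put
\[
\xi=\frac{\tau/q}{e^{-t}+2\tau/q},\qquad I=\log2+\xi\log\xi+(1-\xi)\log(1-\xi)\ge0 .
\]
Let $L(y,x)$ be the probability of $x$ at time $t$ when $X(0)=y$, divided by its probability when $X(0)\sim\nu$. Thus $\E_{y\sim\nu}L(y,x)=1$.

Suppose $y\sim\nu$ and $x$ is obtained from $y$ by adding noise. Given $x$, the number $k$ of disagreements on the $n=n(x)$ counted coordinates is binomial with parameters $n$ and $\xi$. Moreover,
\[
\log L(y,x)-nI=-(k-n\xi)\log\frac{1-\xi}{\xi}.
\]
Call $x$ \emph{regular} if $n(x)\le2d(e^{-t}+2\tau/q)+\lambda$. By Chernoff's bound, $x$ is regular except with probability $e^{-\lambda}$. For regular $x$ we have $n\xi\le2d/q+\lambda$, and we claim that
\begin{equation}\label{eq:window}
P\bigl(|\log L(y,x)-nI|>b\bigm|x\bigr)\le2e^{-\lambda}.
\end{equation}
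If $\xi\ge e^{-2\lambda}$, this follows from Bernstein's inequality, since $\log((1-\xi)/\xi)\le2\lambda$. Otherwise $k=0$ except with probability $d\xi\le e^{-\lambda}$, and $n\xi\log(1/\xi)\le1$. The same argument applies when one coordinate is deleted.

\emph{The oracle.} Define a provisional oracle that gives the null answer at $(t,x)$ in the following cases, and the true answer otherwise:
\begin{enumerate}[(a)]
\item $x$ is not regular;
\item $x$ is regular and $\log M\ge n(x)I+2b$;
\item $x$ is regular, $\log M\le n(x)I-2b$, and $\log L(y^j,x)<n(x)I-b$ for all $j$.
\end{enumerate}
We bound its error at time $t$, averaged over the code. Apply \eqref{eq:window} to the codeword that generated $x$. It shows that (a) and (c) together have probability at most $3e^{-\lambda}$, so they contribute at most $6de^{-\lambda}$.

For (b), fix $i$ and let $x'$ be $x$ with coordinate $i$ deleted. Write $L_j=L(y^j,x')$, and let $\epsilon_j=\pm1$ according as $y^j_i$ is $1$ or $2$. The probability of $x'$ under $\mu$ is its probability under $\nu$ times $M^{-1}\sum_jL_j$. The error of the null answer in coordinate $i$ is $|\sum_j\epsilon_jL_j|/\sum_jL_j$. It therefore suffices to bound $\E|M^{-1}\sum_j\epsilon_jL_j|$ for fixed $x'$ that arise in case (b).

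Put $H=\exp(n(x')I+b)$, so that $H/M\le e^{-b}$. The signs are independent of the $L_j$. Truncating at $H$ and using \eqref{eq:window},
\[
\E\Bigl|\frac1M\sum_j\epsilon_jL_j\Bigr|\le\E\bigl[L_11_{\{L_1>H\}}\bigr]+\sqrt{H/M}\le3e^{-\lambda}.
\]
The total mean error is thus at most $9de^{-\lambda}\le\eta/d^2$.

For each code, replace the provisional oracle by the true denoiser at every time where its error exceeds $\eta$. The resulting oracle is $\eta$-accurate. For each fixed $t$, the replacement has probability at most $d^{-2}$ by Markov's inequality.

\emph{A fixed query is rarely informative.} Fix $(t,x)$. If the answer is not null, then one of three things has happened.
\begin{itemize}
\item The oracle was replaced at time $t$. This has probability at most $d^{-2}$.
\item We have $|\log M-n(x)I|<2b$. This has probability at most $Cb/d$.
\item Some codeword has $L(y^j,x)\ge Me^b$. This has probability at most $e^{-b}$.
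\end{itemize}
The total is at most $Cb/d$.

\emph{Conclusion.} Run the algorithm with null answers, cutting it off after $10n_*$ queries with an arbitrary output. This run is independent of the code. With the same internal randomness, the real run has the same output except with probability $1/10+Cn_*b/d$.

Let $U$ be the set of words $x$ such that, for some $j$, agreements with $y^j$ outnumber disagreements by at least $d/4$ on the coordinates where $x_i\in\{1,2\}$. Under $p_\delta$, the mean of this excess for the generating codeword is $e^{-\delta}d\ge d/e$. So $p_\delta(U)\to1$ uniformly as $d\to\infty$, and the real output lies in $U$ with probability at least $1/2-o(1)$.

On the other hand, Hoeffding's inequality shows that a word independent of the code lies in $U$ with probability at most $2^{d/64}e^{-d/32}=o(1)$. Hence $n_*\ge cd/b$ for large $d$, which implies the theorem.
\end{proof}

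Combining Theorems \ref{thm:multi}, \ref{thm:one} and \ref{thm:lower} gives the following.

\begin{cor}
Fix $\delta\in(0,1]$ and $\eps\in(0,1/2]$, and let $2\le q\le d^{O(1)}$. Let the accuracy of the oracle be a sufficiently small fixed inverse power of $d$. The optimal worst-case expected number of queries for sampling $p_\delta$ to within $\eps$ is
\begin{enumerate}[$(i)$]
\item $d^{1/2+o(1)}$ if and only if $q=d^{o(1)}$;
\item at most $d^{1-\Omega(1)}$ if and only if $q\le d^{1-\Omega(1)}$;
\item equal to $d$ up to logarithmic factors if $q\ge d$.
\end{enumerate}
Statements $(ii)$ and $(iii)$ also hold for sampling $\mu$ itself.
\end{cor}

\end{document}
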